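\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, amsfonts, enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\card}[1]{\left| #1 \right|}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Inf}{\mathrm{Inf}}

\title{Unions and colourings for Erd\H{o}s--Ko--Rado}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of sets is \emph{intersecting} if every two of its members meet. In 1973 Erd\H{o}s asked how many $k$-subsets of $[n]$ can be covered by $r$ intersecting families. The natural candidate is a union of $r$ stars, which misses $\binom{n-r}{k}$ sets. The case $r=1$ is the Erd\H{o}s--Ko--Rado theorem, and Lov\'asz's proof of Kneser's conjecture decides when any set need be missed at all. Ellis and Lifshitz showed that stars are optimal when $r$ is fixed and $n \ge 2k + C(r)k^{2/3}$.

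We prove that unions of stars are the only optimal families whenever
$n - r \ge 2k + C\sqrt{k \min\{r,k\}}$,
where $C$ is an absolute constant. For every $r \ge 2$ and all large $k$, this range is best possible up to the value of $C$. In particular, $n \ge r + O(k)$ suffices for any number of families.

The main new tool is a version of Harris's correlation inequality for uniform families that has no error term. We combine it with a stability theorem of Das and Tran.
\end{abstract}

\section{Introduction} \label{sec:intro}

Two classical theorems describe how intersecting families sit inside $\binom{[n]}{k}$. The theorem of Erd\H{o}s, Ko and Rado gives the number of sets that one such family can cover, and the theorem of Lov\'asz gives the number of families needed to cover every set. Erd\H{o}s asked the question that lies between them: how much can be covered by a prescribed number of intersecting families? In this paper we find, up to a constant factor in the second-order term, the range in which the obvious construction is the best one. We first recall the relevant background.

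\subsection{Intersecting families and stability} \label{subsec:intro1}

The \emph{star with centre} $v$ consists of all $k$-subsets of $[n]$ containing $v$. Erd\H{o}s, Ko and Rado~\cite{ekr61} proved that no intersecting family in $\binom{[n]}{k}$ is larger than a star when $n \ge 2k$. Equivalently, stars are maximum independent sets in the Kneser graph $K(n,k)$, whose vertices are the $k$-subsets of $[n]$ and whose edges are the disjoint pairs.

Much subsequent work concerns families that are only close to being extremal, or only close to being intersecting. Building on a theorem of Filmus~\cite{fil16}, Das and Tran~\cite{dt16} showed that a family of roughly the size of $\ell$ stars, with about as few disjoint pairs, is close to a union of $\ell$ stars when $n > 2k\ell^2$. For $\ell=1$ their estimate is sharp up to a constant factor, even when $n$ is very near $2k$. Their lemma has been applied to supersaturation~\cite{bdlst19} and to independent sets in random subgraphs of $K(n,k)$~\cite{dt16,bkl23}. Here we study another way in which a family can be nearly intersecting, namely by splitting into few intersecting parts.

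\subsection{Unions of intersecting families} \label{subsec:intro2}

In 1973 Erd\H{o}s~\cite{erd76} asked for the largest possible size of a union of $r$ intersecting families $\cF_1, \hdots, \cF_r \subset \binom{[n]}{k}$. This is the order of the largest $r$-colourable induced subgraph of $K(n,k)$. Lov\'asz~\cite{lov78} proved Kneser's conjecture that the union can be all of $\binom{[n]}{k}$ only when $n - r \le 2k-2$. For larger $n$, taking $r$ distinct stars suggests the bound
\begin{equation} \label{eqn:erdos}
\card{\cF_1 \cup \hdots \cup \cF_r} \le \binom{n}{k} - \binom{n-r}{k}.
\end{equation}

This bound does not always hold. For $r=2$, Frankl and F\"uredi~\cite{ff86} proved it when $n > \frac{3+\sqrt5}{2}k$, but showed that it fails when $2k < n \le 2k + c\sqrt{k}$ for a small constant $c$ and large $k$. The best range known to us for fixed $r$ is due to Ellis and Lifshitz~\cite{el19}.

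\begin{theorem}[Ellis--Lifshitz] \label{thm:el}
For each $r \ge 2$ there is a constant $C(r)$ such that~\eqref{eqn:erdos} holds whenever $n \ge 2k + C(r)k^{2/3}$, with equality only for a union of $r$ stars.
\end{theorem}

When $r$ is large, one can use the fact that the union contains no $r+1$ pairwise disjoint sets, and appeal to results on the Erd\H{o}s matching conjecture. A theorem of Frankl~\cite{fra13} then gives~\eqref{eqn:erdos} for $n \ge (2r+1)k - r$, and recent work of Chi, Sun and Wang~\cite{csw26} gives it for $n \ge (k + \frac12)r$ when $r$ is large in terms of $k$. This approach says nothing when $n < (r+1)k$, whereas Lov\'asz's theorem concerns $n$ as small as $r + 2k - 1$. Our main theorem shows that $r$ and $k$ do contribute additively.

\begin{theorem} \label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $n$, $k$ and $r$ be positive integers with
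\[ n - r \ge 2k + C\sqrt{k \min\{r,k\}}. \]
If $\cF_1, \hdots, \cF_r \subset \binom{[n]}{k}$ are intersecting, then $\card{\cF_1 \cup \hdots \cup \cF_r} \le \binom{n}{k} - \binom{n-r}{k}$. Equality holds if and only if $\cF_1 \cup \hdots \cup \cF_r$ is a union of $r$ distinct stars.
\end{theorem}

For fixed $r$, this lowers the $k^{2/3}$ in Theorem~\ref{thm:el} to $\sqrt{k}$, matching the example of Frankl and F\"uredi. At the other extreme, it gives an exact supersaturation form of Lov\'asz's theorem. If $(C+2)k \le m < n$, then to bring the chromatic number of $K(n,k)$ down to $n-m$ one must delete at least $\binom{m}{k}$ vertices, however large $n$ is. The proof uses no topology.

Extending the example of Frankl and F\"uredi, we show that the range has the correct shape for every number of families.

\begin{proposition} \label{prop:sharp}
There are constants $c > 0$ and $k_0$ such that if $k \ge k_0$, $r \ge 2$ and
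\[ 2k \le n - r \le 2k + c\sqrt{k \min\{r,k\}}, \]
then some $r$ intersecting families in $\binom{[n]}{k}$ violate~\eqref{eqn:erdos}.
\end{proposition}

Thus, for large $k$ and all $r \ge 2$, the threshold beyond which stars answer Erd\H{o}s's question is $n = 2k + r + \Theta\big(\sqrt{k \min\{r,k\}}\big)$.

\subsection{Correlation for uniform families} \label{subsec:intro3}

The non-uniform version of the problem was solved by Kleitman~\cite{kle66}. His argument rests on Harris's inequality~\cite{har60}, which says that decreasing events are positively correlated under a product measure. For uniformly random sets of a fixed size, such events can be negatively correlated. One can approximate the uniform measure by a product measure, but the resulting error swamps the very small differences between competing constructions.

Our second result removes the error altogether, at the price of evaluating the two sides on slightly different levels. For the application we allow some additional independent coordinates. The case $Z = \emptyset$ is the statement for uniform families.

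\begin{theorem} \label{thm:correlation}
Let $Z$ and $W$ be disjoint finite sets with $\card{W} = m$, and let $0 \le p \le 1$. Write $\Prb_\ell$ for the distribution of $T \cup B$, where $T$ contains each element of $Z$ independently with probability $p$, and $B$ is an independent uniformly random $\ell$-subset of $W$. Let $r$, $j$ and $t$ be positive integers with $j + t \le \frac{m}{2}$ and $t \ge 15 m \sqrt{r/j}$. If $\cU_1, \hdots, \cU_r \subset 2^{Z \cup W}$ are increasing and $\Prb_{j+t}(\cU_i) \le \frac12$ for every $i$, then
\[ \Prb_j \left( \overline{\cU_1} \cap \hdots \cap \overline{\cU_r} \right) \ge \prod_{i=1}^r \Prb_{j+t} \left( \overline{\cU_i} \right). \]
\end{theorem}

When $j$ is linear in $m$, the shift $t$ has order $\sqrt{rm}$. A shift of order $\sqrt{m}$ is already needed for $r=2$, as one sees by taking $j+t = \frac m2$ and the strict majority families on the two halves of $W$.

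\subsection{Notation and organisation} \label{subsec:intro4}

A family is \emph{increasing} if it is closed under taking supersets, and \emph{decreasing} if its complement is increasing. We write $\overline{\cU}$ for the complement of $\cU$, and $A+v$ for $A \cup \{v\}$. The measure $\mu_p$ on the subsets of a ground set includes each element independently with probability $p$. We use Harris's inequality in the following form: under $\mu_p$, the expectation of a product of non-negative decreasing functions is at least the product of their expectations. Logarithms are natural, and we make no attempt to optimise constants.

Section~\ref{sec:correlation} contains the proof of Theorem~\ref{thm:correlation}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:unions} and Proposition~\ref{prop:sharp} in Section~\ref{sec:sharp}. We close with some open problems in Section~\ref{sec:conc}.

\section{The correlation inequality} \label{sec:correlation}

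In this section we prove Theorem~\ref{thm:correlation}. We first obtain an inequality for two families on $W$, averaged over a window of levels. It does have an error term, but that term is proportional to the growth of one of the families across the window. We then choose the window so that the growth pays for the error.

Throughout, $0 < \theta \le \frac12$, and $X \subset W$ is a random set with distribution $\mu_\theta$. Given integers $1 \le j \le a \le b < m$, define
\[ Q(\cA) = \Prb \left( X \in \cA \textrm{ and } j \le \card{X} \le b \right) \quad \textrm{and} \quad \rho = \max \left\{ \Prb(\card{X} < a), \Prb(\card{X} > b) \right\}. \]

\begin{lemma} \label{lem:window}
Let $\cD \subset 2^W$ be decreasing, let $\cU \subset 2^W$ be increasing, and let $u(\ell)$ be the density of $\cU$ in $\binom{W}{\ell}$. Then $Q(\cD \setminus \cU) \ge (1 - u(b)) Q(\cD) - R(\cU)$, where
\[ R(\cU) = \rho \left( u(b) - u(a) + \sqrt{m/\theta} \, \big( u(a) - u(a-1) + u(b+1) - u(b) \big) \right). \]
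\end{lemma}

To prove this we will freeze $\cU$ below level $a$ and above level $b$. The resulting function is not quite increasing, so we need a robust version of the usual martingale proof of Harris's inequality.

\begin{lemma} \label{lem:robust}
Let $\psi : 2^W \rightarrow [0,1]$ be decreasing, and let $\varphi : 2^W \rightarrow \mathbb{R}$ and $\iota : 2^W \rightarrow [0,\infty)$ satisfy
\begin{equation} \label{eqn:almost}
\varphi(A+v) \ge \varphi(A) - \iota(A) - \iota(A+v) \quad \textrm{whenever } v \notin A.
\end{equation}
Then $\Cov(\varphi(X), \psi(X)) \le \sqrt{m/\theta} \; \Exp[\iota(X)]$.
\end{lemma}

\begin{proof}
Reveal the coordinates of $X$ one at a time in a uniformly random order. Consider the step at which $N$ coordinates are still hidden, and write $\Exp'$ for expectation conditional on what has been revealed. For a hidden coordinate $v$, put $\partial_v \varphi = \Exp'[\varphi \mid v \in X] - \Exp'[\varphi \mid v \notin X]$, and define $\partial_v \psi$ similarly. By the orthogonality of martingale increments,
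\[ \Cov(\varphi(X), \psi(X)) = \sum_{N=1}^m \Exp \left[ \frac{\theta(1-\theta)}{N} \sum_{v \textrm{ hidden}} \partial_v \varphi \cdot \partial_v \psi \right]. \]

We have $\partial_v \psi \le 0$. By~\eqref{eqn:almost} and $\theta \le \frac12$, we also have
\[ \partial_v \varphi \ge - \Exp'[\iota \mid v \in X] - \Exp'[\iota \mid v \notin X] \ge - \Exp'[\iota] / \theta. \]
The quantity $\theta(1-\theta) \sum_v \partial_v \psi$ is the conditional covariance of $\psi(X)$ and $\card{X}$. By the Cauchy--Schwarz inequality, its absolute value is at most $\frac12 \sqrt{N\theta}$. The $N$th term above is therefore at most $\Exp[\iota(X)] / (2\sqrt{N\theta})$, and summing over $N$ gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
For $A \subset W$ define a random set $A^*$ as follows. If $a \le \card{A} \le b$, then $A^* = A$. If $\card{A} < a$, it is a uniformly random $a$-set containing $A$. If $\card{A} > b$, it is a uniformly random $b$-subset of $A$. Let $\varphi(A) = \Prb(A^* \in \cU)$.

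Next we define $\iota$. If $\card{A} < a$, let $A^-$ be a uniformly random $(a-1)$-set containing $A$, and put $\iota(A) = \varphi(A) - \Prb(A^- \in \cU)$. If $\card{A} > b$, let $A^+$ be a uniformly random $(b+1)$-subset of $A$, and put $\iota(A) = \Prb(A^+ \in \cU) - \varphi(A)$. Otherwise put $\iota(A) = 0$. As $\cU$ is increasing, $\iota \ge 0$. By symmetry,
\begin{equation} \label{eqn:iota}
\Exp[\iota(X)] = \Prb(\card{X} < a) \big( u(a) - u(a-1) \big) + \Prb(\card{X} > b) \big( u(b+1) - u(b) \big).
\end{equation}

We now check~\eqref{eqn:almost}, which is clear when $a \le \card{A} < b$. Suppose $\card{A} < a$. Add $v$ to $A^-$ if it is absent, and otherwise add a uniformly random new element. The result is distributed as $(A+v)^*$, and so $\varphi(A+v) \ge \Prb(A^- \in \cU) = \varphi(A) - \iota(A)$. Suppose instead that $\card{A} \ge b$. Remove $v$ from $(A+v)^+$ if it is present, and otherwise remove a uniformly random element. The result is distributed as $A^*$, and so $\varphi(A) \le \varphi(A+v) + \iota(A+v)$.

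Let $\psi$ equal $1$ below level $j$, the indicator of $\cD$ on levels $j$ to $b$, and $0$ above level $b$. This function is decreasing. Writing $\tau = \Prb(\card{X} < j) \le \rho$, we have $\Exp[\psi] = Q(\cD) + \tau$ and $\Exp[\varphi] \le u(b)$. On levels $j$ to $b$ the function $\varphi$ is at least the indicator of $\cU$, and on each level below $j$ it has average $u(a)$. Hence
\[ Q(\cD \cap \cU) + \tau u(a) \le \Exp[\varphi \psi] \le (Q(\cD) + \tau) u(b) + \Cov(\varphi, \psi). \]
Lemma~\ref{lem:robust} and~\eqref{eqn:iota} now give $Q(\cD \cap \cU) \le u(b) Q(\cD) + R(\cU)$, as required.
\end{proof}

It remains to choose the window. If the families grow at a moderate rate, we place $a$ and $b$ in the tails of $\card{X}$, which makes $\rho$ tiny. If their growth dies away quickly, we place $a$ and $b$ at levels where almost none of it is left.

\begin{proof}[Proof of Theorem~\ref{thm:correlation}]
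Set $\alpha_i = \Prb_{j+t}(\overline{\cU_i}) \ge \frac12$. For $\ell \le j+t$, define
\[ e_i(\ell) = \Prb_{j+t}(\cU_i) - \Prb_\ell(\cU_i) \quad \textrm{and} \quad e(\ell) = \sum_{i=1}^r e_i(\ell). \]
These functions are non-negative and non-increasing in $\ell$. Let $s = \lfloor t/5 \rfloor \ge 2m\sqrt{r/j}$, let $L_h = j + hs$ for $1 \le h \le 5$, and let $\Lambda = r2^{r+2}$. Since $s^2 \ge 8rm$, we have $e^{-2s^2/m} \le e^{-16r} \le \Lambda^{-2}$.

Define two levels $c$ and $c'$ by
\[ (c,c') = \left\{ \begin{array}{ll}
(L_1, L_3) & \textrm{if } e(L_3) \le e(L_1)/\Lambda, \\
(L_3, L_1) & \textrm{otherwise.}
\end{array} \right. \]
Take $\theta = c/m$, so that $\frac jm \le \theta \le \frac12$ and $s \ge 2\sqrt{m/\theta}$. By the pigeonhole principle, there are integers $a \in (c', c'+s]$ and $b \in [L_4, L_5)$ with
\begin{equation} \label{eqn:edges}
e(a-1) - e(a) \le \frac{e(c')}{s} \quad \textrm{and} \quad e(b) - e(b+1) \le \frac{e(c')}{s}.
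\end{equation}

We claim that
\begin{equation} \label{eqn:dichotomy}
\rho \, e(c') \le e(c) / \Lambda.
\end{equation}
In the first case this holds because $\rho \le 1$. In the second case $a \le c - s$ and $b \ge c+s$, so Hoeffding's inequality gives $\rho \le \Lambda^{-2}$, while $e(c') < \Lambda e(c)$.

Relabel the families so that $e_1(c) \ge e(c)/r$. For $T \subset Z$, let $\cU_i^T = \{ B \subset W : T \cup B \in \cU_i \}$, let $\cD_i^T$ be its complement in $2^W$, and let $u_i^T(\ell)$ be the density of $\cU_i^T$ in $\binom{W}{\ell}$. Applying Lemma~\ref{lem:window} for $i = 2, \hdots, r$ in turn gives
\[ Q \left( \cD_1^T \cap \hdots \cap \cD_r^T \right) \ge Q\left(\cD_1^T\right) \prod_{i=2}^r \left( 1 - u_i^T(b) \right) - \sum_{i=1}^r R\left(\cU_i^T\right). \]
Now average over $T$. Each factor in the product is a non-negative decreasing function of $T$, and $\Exp[1 - u_i^T(b)] \ge \alpha_i$. Moreover, $\Prb_\ell(\bigcap_i \overline{\cU_i})$ is non-increasing in $\ell$. With $q = \Prb(j \le \card{X} \le b)$, Harris's inequality therefore yields
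\begin{equation} \label{eqn:averaged}
q \, \Prb_j \Big( \bigcap_{i=1}^r \overline{\cU_i} \Big) \ge \Exp \left[ Q\left(\cD_1^T\right) \right] \prod_{i=2}^r \alpha_i - \sum_{i=1}^r \Exp \left[ R\left(\cU_i^T\right) \right].
\end{equation}

The mean $c$ of $\card{X}$ is an integer, and hence is a median (see~\cite{kb80}). As $j \le c-s$, we have $\Prb(j \le \card{X} \le c) \ge \frac12 - \Lambda^{-2} \ge \frac14$. Thus
\[ \Exp \left[ Q\left(\cD_1^T\right) \right] = \sum_{\ell=j}^b \Prb(\card{X} = \ell) \big( \alpha_1 + e_1(\ell) \big) \ge q \alpha_1 + \frac{e(c)}{4r}. \]
Since $\prod_{i \ge 2} \alpha_i \ge 2^{1-r}$, the first term on the right of~\eqref{eqn:averaged} is at least $q \prod_i \alpha_i + 2e(c)/\Lambda$. On the other hand, by~\eqref{eqn:edges} and~\eqref{eqn:dichotomy},
\[ \sum_{i=1}^r \Exp \left[ R\left(\cU_i^T\right) \right] \le \rho \, e(c') \left( 1 + \frac{2\sqrt{m/\theta}}{s} \right) \le \frac{2e(c)}{\Lambda}. \]
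Substituting these estimates into~\eqref{eqn:averaged} and dividing by $q$ completes the proof.
\end{proof}

\section{Unions of intersecting families} \label{sec:unions}

In this section we prove Theorem~\ref{thm:main}. Write $m = n-r$, and let $\cU_i \subset 2^{[n]}$ be the increasing family generated by $\cF_i$, which is again intersecting. Call a subset of $[n]$ \emph{uncovered} if it lies in no $\cU_i$, and let $d_\ell$ be the number of uncovered $\ell$-sets. Our task is to show $d_k \ge \binom{m}{k}$. Every subset of an uncovered set is uncovered, so the Kruskal--Katona theorem~\cite{kat68,kru63} gives
\begin{equation} \label{eqn:kk}
d_k \le \binom{m}{k} \quad \Longrightarrow \quad d_\ell \le \binom{m}{\ell} \textrm{ for all } \ell \ge k.
\end{equation}

Families contained in stars will be removed by induction. The following two lemmas deal with the remaining case.

\begin{lemma} \label{lem:far}
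There is an absolute constant $C_1 \ge 2$ such that if $r \ge 1$, $m \ge C_1 k$, and no $\cF_i$ is contained in a star, then $d_k > \binom{m}{k}$.
\end{lemma}

\begin{lemma} \label{lem:near}
For every $C_1 \ge 2$ there is a constant $C_2$ such that if $1 \le r \le k$, $2k + C_2\sqrt{rk} \le m \le C_1 k$, and no $\cF_i$ is contained in a star, then $d_k > \binom{m}{k}$.
\end{lemma}

\subsection{Far from the middle layer} \label{subsec:far}

As in the work of Kleitman~\cite{kle66} and of Ellis and Lifshitz~\cite{el19}, we pass to the measure $\mu_p$, where Harris's inequality shows that many sets are uncovered. The difficulty is that all sets of size less than $k$ are uncovered, and when $n$ is much larger than $m$ these can account for the entire bound. We will discard most of the ground set to make the small sets negligible, while keeping the lower bound intact.

We first collect some standard facts. Let $\cU \subset 2^{[n]}$ be increasing. For $v \in [n]$, define the families $\cU(v) = \{ A : A + v \in \cU \}$ and $\cU(\bar v) = \{ A : A \in \cU \}$ on the ground set $[n] \setminus \{v\}$. The \emph{influence} of $v$ is $\Inf_v = \mu_p(\cU(v)) - \mu_p(\cU(\bar v))$. We write $I_p(\cU)$ for the sum of the influences and $M_p(\cU)$ for their maximum.
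\begin{enumerate}[(a)]
\item If $\cU$ is intersecting and $p \le \frac12$, then $\mu_p(\cU) \le p$~\cite{ak77}.
\item We have $\frac{d}{dp} \mu_p(\cU) = I_p(\cU)$. This is the Margulis--Russo formula.
\item If $0 < p < p' < 1$, then $\mu_p(\cU) \le \mu_{p'}(\cU)^{\log p / \log p'}$~\cite[Theorem 2.38]{gri99}.
\item We have $p(1-p) \left( 1 + M_p(\cU) \right) I_p(\cU) \ge 2 \mu_p(\cU) \left( 1 - \mu_p(\cU) \right)$.
\end{enumerate}
To see (d), let $f$ be the indicator of $\cU$, with its $p$-biased Fourier expansion (see~\cite[Section 8.4]{od14}). Then $\sum_S \card{S} \hat f(S)^2 = p(1-p) I_p(\cU)$ and $\sum_{\card{S}=1} \hat f(S)^2 = p(1-p) \sum_v \Inf_v^2$. The sum of these two quantities is at least $2\sum_{S \ne \emptyset} \hat f(S)^2$, which is twice the variance of $f$. The idea of using (c) to bound the part of a family lying outside a star is taken from Ellis, Keller and Lifshitz~\cite{ekl19}.

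\begin{proof}[Proof of Lemma~\ref{lem:far}]
Suppose for a contradiction that $d_k \le \binom{m}{k}$. For $0 < p \le \frac12$ and $V \subset [n]$, let $c_i(p,V)$ be $\frac1p$ times the probability that a $\mu_p$-random subset of $V$ lies in $\cU_i$, and put $c_i(p) = c_i(p,[n])$. By (a), $0 \le c_i(p,V) \le c_i(p) \le 1$. By (a) and (d),
\begin{equation} \label{eqn:influence}
\left( 1 + M_p(\cU_i) \right) I_p(\cU_i) \ge 2c_i(p).
\end{equation}
In particular $I_p(\cU_i) \ge c_i(p)$, so by (b) the function $c_i(p)$ is non-decreasing on $(0,\frac12]$.

Put $x = \frac{p}{1-p}$. Since $1 - cp \ge (1-p)^c$ for $0 \le c \le 1$, Harris's inequality gives
\[ \sum_{A \subset V \textrm{ uncovered}} x^{\card{A}} \ge (1+x)^{\card{V}} \prod_{i=1}^r \left( 1 - p\, c_i(p,V) \right) \ge (1+x)^{\card{V} - \sum_i c_i(p,V)}. \]
By~\eqref{eqn:kk}, the sets of size at least $k$ contribute at most $(1+x)^m$ to the sum. If $y \ge \max\{k, x\card{V}\}$, the smaller sets contribute at most $\sum_{\ell < k} y^\ell/\ell! \le (ey/k)^k$. Hence, for every such $y$,
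\begin{equation} \label{eqn:master}
(1+x)^{\card{V} - \sum_i c_i(p,V)} \le (1+x)^m + \left( \frac{ey}{k} \right)^k.
\end{equation}
We will choose $p$ and $V$ that violate~\eqref{eqn:master}. Let $\eta_i = 1 - c_i(\frac1{16})$, which measures how far $\cU_i$ falls short of a star, and let $K = 48 \cdot 10^4$.

\medskip \noindent \textbf{Case 1:} $\sum_i \eta_i \le Km$.

We first find a centre for each family. We have $\mu_{1/2}(\cU_i) - \mu_{1/4}(\cU_i) \le \frac12 - \frac14(1-\eta_i) = \frac14(1+\eta_i)$. By (b), there is some $p' \in [\frac14,\frac12]$ with $I_{p'}(\cU_i) \le 1 + \eta_i$. As $c_i(p') \ge 1 - \eta_i$, inequality~\eqref{eqn:influence} provides a vertex $v_i$ whose influence at $p'$ is at least $1 - 4\eta_i$. It follows that
\[ \mu_{1/4}(\cU_i(\bar v_i)) \le \mu_{p'}(\cU_i(\bar v_i)) \le 4\eta_i. \]
This has two consequences. Some $k$-set in $\cF_i$ avoids $v_i$, so $4\eta_i \ge 4^{-k}$. Also, (c) gives $\mu_{1/16}(\cU_i(\bar v_i)) \le 16\eta_i^2$, and so $c_i(\frac1{16},V) \le 256\eta_i^2$ whenever $v_i \notin V$.

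Order the families so that $\eta_1 \ge \hdots \ge \eta_r$, and let $s = \min\{r, 512Km\}$. Choose a set $V$ of size $n - (r-s) = m+s$ that avoids $v_i$ for all $i > s$. If $s < r$, then $\sum_{i>s} \eta_i^2 \le \eta_s Km \le \frac{1}{512} \sum_{i \le s} \eta_i$. Whether or not $s<r$, we obtain
\[ \card{V} - \sum_{i=1}^r c_i(\tfrac1{16},V) \ge m + \sum_{i \le s} \eta_i - 256 \sum_{i>s} \eta_i^2 \ge m + \frac12 \sum_{i \le s} \eta_i \ge m + \frac{4^{-k}}{8}. \]
Apply~\eqref{eqn:master} with $p = \frac1{16}$ and $y = (512K+1)m$. Since $\log(1+x) \ge \frac1{16}$, we find
\[ \frac{4^{-k}}{128} \, e^{m/16} \le \left( \frac{e(512K+1)m}{k} \right)^k. \]
Taking $k$th roots shows that this is false once $m/k$ exceeds an absolute constant $C_1$.

\medskip \noindent \textbf{Case 2:} $\sum_i \eta_i > Km$.

Choose $p \in [0,\frac1{16}]$ to maximise $\Phi(p) = np - \sum_i \mu_p(\cU_i)$. Then $\Phi(p) \ge \Phi(\frac1{16}) \ge \frac{Km}{16}$, so $p > 0$ and $\Phi'(p) \ge 0$. By (b), the latter inequality says that
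\begin{equation} \label{eqn:totalinf}
\sum_{i=1}^r I_p(\cU_i) \le n.
\end{equation}
Let $N$ be the set of indices $i$ with $M_p(\cU_i) \ge 0.9$. For $i \notin N$, inequality~\eqref{eqn:influence} gives $c_i(p) \le 0.95 \, I_p(\cU_i)$.

For $i \in N$, let $v_i$ be a vertex of largest influence, and put $\eps_i = 1 - \mu_p(\cU_i(v_i))$ and $g_i = \mu_p(\cU_i(\bar v_i))$. The influence of $v_i$ is $1 - \eps_i - g_i$, so $\eps_i \le 0.1$. As $\cU_i$ is intersecting, the complement in $[n] \setminus \{v_i\}$ of a member of $\cU_i(\bar v_i)$ cannot lie in $\cU_i(v_i)$. Hence $\mu_{1-p}(\cU_i(\bar v_i)) \le \eps_i$. With $\gamma = \log p / \log(1-p) \ge 2$, fact (c) gives
\[ g_i \le \eps_i^{\gamma} \le \eps_i^2 (1-p)^{\gamma-2} \le 2p\eps_i^2. \]
Every influence in $\cU_i(v_i)$ is at most $\eps_i/(1-p) \le 0.11$, so (d) gives $p \, I_p(\cU_i(v_i)) \ge 1.6 \eps_i$. Therefore
\[ I_p(\cU_i) \ge (1 - \eps_i - g_i) + p \, I_p(\cU_i(v_i)) \ge 1 + \tfrac12 \eps_i. \]

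Choose a set $V$ of size $n - \card{N}$ that avoids $v_i$ for all $i \in N$. By~\eqref{eqn:totalinf},
\begin{equation} \label{eqn:Vsize}
\card{V} \ge \frac{1}{0.95} \sum_{i \notin N} c_i(p) + \frac12 \sum_{i \in N} \eps_i.
\end{equation}
For $i \in N$ we have $c_i(p,V) \le g_i/p \le 0.2\eps_i$, so~\eqref{eqn:Vsize} implies $\sum_i c_i(p,V) \le 0.95\card{V}$. For such $i$ we also have $c_i(p) \ge 1 - \eps_i$, so~\eqref{eqn:Vsize} further implies
\[ \frac{\Phi(p)}{p} = n - \sum_{i=1}^r c_i(p) \le \card{V} + \sum_{i \in N} \eps_i \le 3\card{V}. \]
Thus $z = p\card{V}$ satisfies $z \ge \frac{Km}{48} = 10^4 m \ge 10^4 k$. Applying~\eqref{eqn:master} with $y = 2z$, and using $1+x \ge e^p$, we get
\[ e^{z/20} \le e^m + \left( \frac{2ez}{k} \right)^k \le 2e^{z/40}, \]
which is a contradiction.
\end{proof}

\subsection{Near the middle layer} \label{subsec:near}

For Lemma~\ref{lem:near} we use Theorem~\ref{thm:correlation}, taking $Z$ to contain the centre of a nearest star for each family. Stars centred in $Z$ are then exactly independent, and the shift in level costs them nothing. To control the other families we need the removal lemma of Das and Tran~\cite[Theorem 1.2]{dt16}, in the case of one star and no disjoint pairs.

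\begin{theorem}[Das--Tran] \label{thm:dt}
There is an absolute constant $D > 1$ such that the following holds. Let $n > 2h$, and let $\cH \subset \binom{[n]}{h}$ be an intersecting family of size $(1-\alpha)\binom{n-1}{h-1}$, where $2\alpha \le \frac{n-2h}{(20D)^2 n}$. Then some star $\cS$ satisfies $\card{\cH \triangle \cS} \le D\alpha \frac{n}{n-2h} \binom{n-1}{h-1}$.
\end{theorem}

The bound $\card{\cH \triangle \cS} \le 2\binom{n-1}{h-1}$ holds for every star, and this covers larger values of $\alpha$. Thus, with $c_0 = (40D)^{-2}$, every intersecting $\cH \subset \binom{[n]}{h}$ has a star $\cS$ with $\card{\cS} - \card{\cH} \ge c_0 \frac{n-2h}{n} \card{\cH \triangle \cS}$. In particular,
\begin{equation} \label{eqn:dt}
\card{\cS \setminus \cH} \ge \left( 1 + c_0 \frac{n-2h}{n} \right) \card{\cH \setminus \cS}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
Take $C_2 = 360C_1^2/c_0$, write $\Delta = m - 2k$, and set
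\[ p = \frac km, \qquad j = k+r, \qquad t = \left\lceil 15m\sqrt{r/j} \right\rceil, \qquad h = j+t+r. \]
Since $r \le k$ and $m \le C_1 k$, the quantity $w = h-k$ satisfies $w \le 18C_1\sqrt{rk} \le \frac{c_0\Delta}{20C_1}$. In particular, $j+t \le \frac m2$ and $n - 2h \ge \frac{\Delta}{2}$. Put $\delta = \frac{c_0\Delta}{4C_1 k}$, so that $0 < \delta \le \frac14$ and $\frac{2w}{k} \le 0.4\delta$. As $n \le 2C_1 k$, we also have $c_0\frac{n-2h}{n} \ge \delta$.

Apply~\eqref{eqn:dt} to $\cH = \cU_i \cap \binom{[n]}{h}$, and let $v_i$ be the centre of the resulting star. Let $g_i$ be the proportion of the $h$-sets avoiding $v_i$ that lie in $\cU_i$. Let $\eps_i$ be the proportion of the $h$-sets containing $v_i$ that do not lie in $\cU_i$. Then~\eqref{eqn:dt} gives $\eps_i \ge (1+\delta)\frac{n-h}{h} g_i$, and $g_i > 0$ because $\cF_i$ is not contained in a star. Hence
\begin{equation} \label{eqn:ratio}
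\frac{p\,\eps_i}{(1-p)g_i} \ge (1+\delta) \cdot \frac{k}{h} \cdot \frac{n-h}{m-k} \ge (1+\delta)\left( 1 - \frac wk \right)^2 \ge (1+\delta)(1 - 0.4\delta) > 1.
\end{equation}

Let $Z$ be an $r$-set containing $v_1, \hdots, v_r$, let $W = [n] \setminus Z$, and define $\Prb_\ell$ as in Theorem~\ref{thm:correlation}. We claim that if $A$ has distribution $\Prb_{j+t}$, then $A \setminus \{v_i\}$ is stochastically dominated by a uniformly random $(h-1)$-subset $Y$ of $[n] \setminus \{v_i\}$. Indeed, reveal the $r-1$ coordinates of $Y$ in $Z \setminus \{v_i\}$ one by one. Each is present with conditional probability at least $\frac{h-r}{n} \ge \frac{k+r}{m+r} \ge p$. Given these coordinates, $Y \cap W$ is a uniformly random subset of $W$ of some size at least $h - r = j+t$. This proves the claim.

The set $Y$ is in turn dominated by a uniformly random $h$-subset of $[n] \setminus \{v_i\}$. Conditioning on whether $v_i \in A$, and using~\eqref{eqn:ratio}, we obtain
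\[ \Prb_{j+t}(\cU_i) \le p(1-\eps_i) + (1-p)g_i < p \le \tfrac12. \]
Theorem~\ref{thm:correlation} now shows that $\Prb_j(\bigcap_i \overline{\cU_i}) > (1-p)^r$.

It remains to turn this into a count. For $T \subset Z$, let $f_T(\ell)$ be the proportion of sets $B \in \binom{W}{\ell}$ for which $T \cup B$ is uncovered. This is non-increasing in $\ell$. Since $\card{T} \le r = j-k$,
\[ \frac{\binom{m}{j - \card{T}}}{\binom{m}{j}} = \prod_{i=0}^{\card{T}-1} \frac{j-i}{m-j+i+1} \ge \left( \frac{k}{m-k} \right)^{\card{T}} = \frac{\mu_p(T)}{(1-p)^r}, \]
where $\mu_p$ is taken on $Z$. Consequently,
\[ d_j = \sum_{T \subset Z} f_T(j - \card{T}) \binom{m}{j - \card{T}} \ge \frac{\binom{m}{j}}{(1-p)^r} \sum_{T \subset Z} \mu_p(T) f_T(j) = \frac{\binom{m}{j}}{(1-p)^r} \, \Prb_j \Big( \bigcap_{i=1}^r \overline{\cU_i} \Big) > \binom{m}{j}. \]
By~\eqref{eqn:kk}, it follows that $d_k > \binom{m}{k}$.
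\end{proof}

The main theorem now follows quickly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C = \max\{C_1,C_2\}$, with $C_1$ from Lemma~\ref{lem:far} and $C_2$ from Lemma~\ref{lem:near}. Fix $m = n-r$ and $k$. We show by induction on $r$ that $d_k \ge \binom{m}{k}$, with equality only if the uncovered $k$-sets are exactly the $k$-subsets of some $m$-set. This is trivial for $r=0$, and the hypothesis on $m$ only weakens as $r$ decreases.

Suppose that some $\cF_i$ is contained in the star with centre $v$. Apply the induction hypothesis to the other $r-1$ families, restricted to $[n] \setminus \{v\}$. It gives at least $\binom{m}{k}$ uncovered $k$-sets avoiding $v$. If there are no more than $\binom mk$ uncovered $k$-sets in total, then these are all of them, and they are the $k$-subsets of an $m$-set.

Otherwise no $\cF_i$ is contained in a star. If $m \ge C_1 k$, then Lemma~\ref{lem:far} gives $d_k > \binom{m}{k}$. If $m < C_1 k$, then the hypothesis of the theorem forces $r < k$, and Lemma~\ref{lem:near} gives the same conclusion. Finally, a union of $r$ distinct stars attains equality.
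\end{proof}

\section{Sharpness of the range} \label{sec:sharp}

In this section we prove Proposition~\ref{prop:sharp}. Frankl and F\"uredi~\cite{ff86} split the ground set in two and took the majority family on each half. We do the same with up to linearly many blocks.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $\eta = 10^{-3}$, $c = \eta^2$ and $k_0 = 2/\eta^2$. Write $m = n-r$ and $\Delta = m-2k$, and put $q = \min\{r, \lfloor \eta^2 k \rfloor\} \ge 2$. As $\min\{r,k\} \le 2q/\eta^2$, we have $0 \le \Delta \le 2\eta\sqrt{kq}$. We also have $q \le \eta\sqrt{kq}$.

Let $r-q$ of the families be distinct stars. Split the remaining $m+q$ points as evenly as possible into blocks $B_1, \hdots, B_q$, each of size at least $k/q$. For each block, take the intersecting family of all $k$-sets containing more than half of it.

An uncovered $k$-set lies in $B_1 \cup \hdots \cup B_q$, and meets $B_i$ in $\lfloor \card{B_i}/2 \rfloor - y_i$ points for some $y_i \ge 0$. The sum $y = \sum_i y_i$ is the same for all such sets, and is at most $\frac12(\Delta+q)$. Assuming there is an uncovered set, the number of possible vectors $(y_1, \hdots, y_q)$ is at most
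\[ \binom{y+q-1}{q-1} \le \left( \frac{2e(y+q)}{q} \right)^{q-1} \le \left( 14\eta\sqrt{k/q} \right)^{q-1}. \]
Each vector accounts for at most $\prod_i 2^{\card{B_i}} \card{B_i}^{-1/2} \le 2^{m+q}(q/k)^{q/2}$ sets. Therefore
\[ d_k \le 2^{m+1} (28\eta)^{q-1} \sqrt{q/k}. \]

For comparison, let $H$ be the binary entropy function, which satisfies $H(x) \ge 4x(1-x)$. The standard entropy bound, together with $\Delta^2/m \le 2\eta^2 q \le q-1$, gives
\[ \binom{m}{k} \ge \frac{2^{mH(k/m)}}{\sqrt{8k}} \ge \frac{2^{m - \Delta^2/m}}{\sqrt{8k}} \ge \frac{2^{m-(q-1)}}{\sqrt{8k}}. \]
Hence $d_k / \binom{m}{k} \le 2\sqrt{8q}\,(56\eta)^{q-1} \le 6(112\eta)^{q-1} < 1$, and so~\eqref{eqn:erdos} fails.
\end{proof}

\section{Concluding remarks} \label{sec:conc}

We have determined, up to a constant factor, how far $n-r$ must exceed $2k$ for stars to solve Erd\H{o}s's problem. We have not found that constant, nor the extremal families below the threshold.

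When $r$ is large, the best construction we know uses blocks of size three. Suppose that $m = n-r$ is even and $r \ge \frac m2$. Take $\frac m2$ disjoint triples, the majority family on each, and stars on all the other points. This leaves $3^k\binom{m/2}{k}$ sets uncovered, which is less than $\binom{m}{k}$ when $k$ is large and $2k \le m \le 2.37k$. It would be interesting to know whether triples determine the exact threshold when $r \ge k$.

A variant of this construction, with $k-1$ triples and one spare point, leaves just $3^{k-1}$ sets uncovered when $m = 2k-1$ and $r \ge k-1$. Must one always delete at least $3^{k-1}$ vertices from $K(n,k)$ to lower its chromatic number? A positive answer would strengthen Lov\'asz's theorem at its exact threshold, and would presumably require topological methods.

One can also ask Erd\H{o}s's question for unions of $r$ families, each with no $s+1$ pairwise disjoint members. This lies between the Erd\H{o}s matching conjecture and the theorem of Alon, Frankl and Lov\'asz~\cite{afl86}. We expect a union of $rs$ stars to be optimal whenever $n - rs \ge Csk$ for an absolute constant $C$. Finally, following~\cite{dt16,bkl23}, it is natural to ask how sparse a random subgraph of $K(n,k)$ can be while its largest $r$-colourable induced subgraphs remain unions of stars.

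\end{document}
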